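\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Combining Riesz bases by long division}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

For which sets $S\subset\R$ can every function in $L^2(S)$ be expanded
in exponentials, uniquely and stably? On an interval the Fourier series
does this. On two intervals there may already be no orthogonal basis of
exponentials \cite{L01}, so one asks for a Riesz basis instead (the
definition is recalled in \S\ref{sec:prelim}). Even that can be too much
to ask. Kozma, Nitzan and Olevski\u{\i} \cite{KNO23} found a bounded
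subset of the line with no such basis, and Wan \cite{W26} and
Ortega-Cerd\`a \cite{OC26} showed that disks and triangles in the plane
have none either.

Our purpose is to give a short proof of the following positive result
of Kozma and Nitzan \cite{KN15}.

\begin{thm*}
If $S\subset\R$ is a finite union of bounded intervals, then $L^2(S)$
has a Riesz basis $\{e^{i\lambda t}\}_{\lambda\in\Lambda}$ with
$\Lambda\subset\R$. If in addition $S\subset[0,2\pi]$, it has one with
$\Lambda\subset\Z$.
\end{thm*}

Many special cases came first. Two intervals were treated by Kohlenberg
\cite{K53} when their lengths agree and by Seip \cite{S95} in general.
For more intervals, Bezuglaya and Katsnelson \cite{BK93} assumed integer
endpoints, Lyubarskii and Seip \cite{LS97} equal lengths, and Lev
\cite{L12} lengths in a group with two generators. The general proof in
\cite{KN15} winds $S$ around the circle $N$ times and looks at the sets
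of points covered at least once, at least twice, and so on. Bases for
these sets are combined into a basis for $S$, and $N$ is chosen so that
each of them has fewer intervals than $S$. The simplest version we know
includes an observation of Olevski\u{\i}, recorded in \cite{KN16}, which
deduces one of the two inequalities in the combining step from the
other.

We keep this construction. The statement of the basic lemma, the passage
from an interval to a short one and the induction on the number of
intervals are all from \cite{KN15}. What we replace are the two
arguments which carry the difficulty.

The first is the proof that the bases combine. The frame and Riesz
sequence estimates turn out to be unnecessary: one division of
polynomials turns the expansion problem into a triangular system of
equations, which is solved by substitution (\S\ref{sec:basic}). To see
the idea, take $N=2$ and separate the even and odd frequencies,
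\[
f(t)=f_0(2t)+e^{2\pi it}f_1(2t).
\]
The values of $f$ on $S$ prescribe $f_1$ on the set which $t\mapsto2t$
covers twice, and a basis for that set then determines $f_1$ everywhere.
Once $f_1$ is known, they prescribe $f_0$ on the set covered at least
once, and a basis for that set determines $f_0$. A triangular structure
is implicit in the estimates of \cite{KN15}, and Lee and Walnut
\cite{LW26} solve a triangular system to combine bases on suitably
translated domains.

The second is the choice of $N$. In \cite{KN15} it rests on an argument
of Nazarov about the interlacing of the dilated endpoints. That argument
compares a geometric bound for an exponential sum with its mean square,
and needs simultaneous Diophantine approximation for the case of two
intervals. We retain Nazarov's idea of setting a pointwise bound against
a mean square, but apply it directly to the Fourier coefficients of
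$\one_S$. Parseval's identity then settles all cases together, with no
need to examine the order of the endpoints (\S\ref{sec:choice}).

Apart from elementary facts on Fourier series and bounded operators,
the paper is self-contained. In particular, no stability theorem is
quoted.

\section{Preliminaries}\label{sec:prelim}

\subsection{Systems of exponentials}
A \emph{Riesz basis} in a Hilbert space is the image of an orthonormal
basis under a bounded operator with bounded inverse. Let $\T=\R/\Z$ and
$e(t)=e^{2\pi it}$. For $\Lambda\subset\Z$ let $H_\Lambda$ be the space
of functions in $L^2(\T)$ whose Fourier coefficients vanish outside
$\Lambda$. Given a measurable $S\subset\T$, we say that $\Lambda$ is a
\emph{basis for $S$} if $\{e(\lambda t)\}_{\lambda\in\Lambda}$ is a
Riesz basis in $L^2(S)$. Thus $\Z$ is a basis for $\T$, and $\emptyset$
is a basis for $\emptyset$.

\begin{lemma}\label{lem:unique}
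A set $\Lambda\subset\Z$ is a basis for $S$ if and only if for every
$g\in L^2(\T)$ there is exactly one $f\in H_\Lambda$ with $f=g$ almost
everywhere on $S$.
\end{lemma}

\begin{proof}
The exponentials are an orthonormal basis of $H_\Lambda$, and the
restriction map $H_\Lambda\to L^2(S)$ is bounded. So $\Lambda$ is a
basis for $S$ exactly when this map has a bounded inverse. By the open
mapping theorem, this is the same as being bijective.
\end{proof}

\subsection{Conventions}
Equalities between $L^2$ functions hold almost everywhere. We write
$\widehat f(n)=\int_\T f(t)e(-nt)\,dt$ and $\{x\}=x-\lfloor x\rfloor$.
An \emph{interval} of $\T$ is the image of some $[a,b)$ with $0<b-a<1$.
The finite unions of intervals, among them $\emptyset$ and $\T$, are
then the sets whose indicators are right-continuous step functions.

\section{The basic lemma}\label{sec:basic}

Let $S\subset\T$ be measurable and let $N\ge1$ be an integer. Count the
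preimages in $S$ of a point $x\in\T$ under $t\mapsto Nt$,
\begin{equation}\label{eq:m}
m(x)=\#\{t\in S:Nt=x\}=\sum_{l=0}^{N-1}\one_S\Big(\frac{x+l}N\Big),
\end{equation}
and define the \emph{levels}
\[
A_j=\{x\in\T:m(x)>j\},\qquad j=0,\dotsc,N-1.
\]

\begin{lemma}\label{lem:basic}
If $\Lambda_j\subset\Z$ is a basis for $A_j$ for each $j$, then
$\Lambda=\bigcup_{j=0}^{N-1}(N\Lambda_j+j)$ is a basis for $S$.
\end{lemma}

\begin{proof}
Grouping frequencies by their residue modulo $N$, write each
$f\in L^2(\T)$ as
\[
f(t)=\sum_{k=0}^{N-1}f_k(Nt)\,e(t)^k,\qquad
\widehat{f_k}(n)=\widehat f(Nn+k).
\]
The map $f\mapsto(f_0,\dotsc,f_{N-1})$ is a linear bijection of
$L^2(\T)$ onto $L^2(\T)^N$, and $f\in H_\Lambda$ if and only if
$f_k\in H_{\Lambda_k}$ for all $k$. The formula shows that $f=0$ on $S$
if and only if, for almost every $x$,
\[
Q_x(z)=\prod_{t\in S:\,Nt=x}(z-e(t))
\qquad\text{divides}\qquad
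P_x(z)=\sum_{k=0}^{N-1}f_k(x)z^k.
\]

Let $c_{jk}(x)$ be the coefficient of $z^j$ in the remainder of $z^k$ on
division by $Q_x$. These functions are bounded and measurable. Indeed,
split $[0,1)$ into finitely many pieces according to which terms of
\eqref{eq:m} are non-zero. Since $Q_x$ is monic, on each piece
$c_{jk}(x)$ is a fixed polynomial in the unimodular numbers
$e((x+l)/N)$.

The degree of $Q_x$ is $m(x)$, so the remainder of $P_x$ vanishes if and
only if $\sum_kc_{jk}(x)f_k(x)=0$ for all $j<m(x)$. If $k\le j<m(x)$
then $z^k$ is its own remainder, so $c_{jk}(x)$ is $1$ for $k=j$ and $0$
for $k<j$. Therefore
\[
f=0\text{ on }S\quad\Longleftrightarrow\quad
f_j+\sum_{k>j}c_{jk}f_k=0\text{ on }A_j\text{ for every }j.
\]

Now let $g\in L^2(\T)$. Applying this to $f-g$, we see that $f=g$ on $S$
if and only if
\begin{equation}\label{eq:system}
f_j=g_j-\sum_{k>j}c_{jk}(f_k-g_k)\quad\text{on }A_j,
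\qquad j=N-1,\dotsc,0.
\end{equation}
Solve these equations in the order listed. At step $j$ the right-hand
side is an already known function in $L^2(\T)$, so by Lemma
\ref{lem:unique} exactly one $f_j\in H_{\Lambda_j}$ satisfies the
equation. Hence exactly one $f\in H_\Lambda$ satisfies
\eqref{eq:system}, and $\Lambda$ is a basis for $S$.
\end{proof}

\section{Single intervals}

The next lemma is due to Seip \cite{S95}.

\begin{lemma}\label{lem:interval}
Every interval of $\T$ has a basis $\Lambda\subset\Z$.
\end{lemma}

We begin with short intervals, using the power series argument of
Duffin and Eachus \cite{DE42}.

\begin{claim}\label{clm:short}
If $0<\alpha\le\frac1{10}$, the distinct integers
$\lfloor n/\alpha\rfloor$, $n\in\Z$, form a basis for $[0,\alpha)$.
\end{claim}

\begin{proof}
The functions $u_n(t)=e(nt/\alpha)$ are an orthogonal basis of
$L^2[0,\alpha)$, all of the same norm. On this space let $M$ be
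multiplication by $-2\pi it$, and define $D$ by
$Du_n=\{n/\alpha\}u_n$. Then $\|M\|\le\pi/5<\log2$ and $\|D\|\le1$, so
\[
U=\sum_{k=0}^\infty\frac{M^kD^k}{k!}
\qquad\text{satisfies}\qquad
\|U-I\|\le e^{\pi/5}-1<1.
\]
Thus $U$ is invertible, and it maps $u_n$ to
$e(-\{n/\alpha\}t)\,u_n(t)=e(\lfloor n/\alpha\rfloor t)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:interval}]
A translation multiplies each exponential by a unimodular constant, so
we may take the interval to be $[0,b)$. Choose $N\ge1$ with
$\alpha=\{Nb\}\le\frac1{10}$: for rational $b$ take its denominator, and
for irrational $b$ use that its multiples are dense in $\T$. Then
$m=\lfloor Nb\rfloor+\one_{[0,\alpha)}$, so every level is $\T$,
$\emptyset$ or $[0,\alpha)$. Claim \ref{clm:short} and Lemma
\ref{lem:basic} finish the proof.
\end{proof}

\section{Finite unions of intervals}

\subsection{Auxiliary results}
For a finite union of intervals $S\subset\T$, let $L(S)$ be the number
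of upward jumps of $\one_S$. Call $S$ \emph{trivial} if it is
$\emptyset$ or $\T$, that is, if $L(S)=0$. Otherwise $S$ consists of
$L(S)$ intervals with $2L(S)$ distinct endpoints.

\begin{claim}\label{clm:count}
For every $N$ the levels of $S$ are finite unions of intervals, and
$\sum_jL(A_j)\le L(S)$.
\end{claim}

\begin{proof}
By \eqref{eq:m}, $m$ is a right-continuous step function whose jump at
$x$ is the sum of the jumps of $\one_S$ at the preimages of $x$. So the
sizes of its upward jumps add up to at most $L(S)$. This total equals
$\sum_jL(A_j)$, because where $m$ passes from $p$ to $q$, the function
$\one_{A_j}$ jumps up exactly when $p\le j<q$.
\end{proof}

To lower the number of intervals, then, it is enough to share them
between two levels.

\begin{lemma}\label{lem:choice}
If $L(S)\ge2$, there is an $N$ such that $A_j$ is non-trivial for at
least two values of $j$.
\end{lemma}

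We first deduce the theorem, and prove this lemma in
\S\ref{sec:choice}.

\subsection{Proof of the main result}
We show by induction on $L(S)$ that every finite union of intervals
$S\subset\T$ has a basis $\Lambda\subset\Z$. This is clear for $L(S)=0$,
and is Lemma \ref{lem:interval} for $L(S)=1$. For $L(S)\ge2$ take $N$
from Lemma \ref{lem:choice}. The sum in Claim \ref{clm:count} has at
least two positive terms, so $L(A_j)<L(S)$ for every $j$. All the levels
therefore have bases, and by Lemma \ref{lem:basic} so does $S$.

Since endpoints have measure zero, dilation by $2\pi$ gives the second
assertion of the theorem. The first follows, because an affine change of
variable moves any bounded set into $[0,2\pi]$ and carries exponentials
with real frequencies to unimodular multiples of such exponentials.
\qed

\section{Proof of Lemma \ref{lem:choice}}\label{sec:choice}

Suppose that for every $N\ge1$ at most one level is non-trivial. Then
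$m=\sum_j\one_{A_j}$ is a constant plus the indicator of a set $A$,
which depends on $N$ and may be empty. By \eqref{eq:m} and a change of
variable,
\[
N\,\widehat{\one_S}(N)=\int_\T m(x)e(-x)\,dx=\int_Ae(-x)\,dx.
\]
The modulus of the last integral is $\int_A\cos2\pi(x-\theta)\,dx$ for
some $\theta$, and this is at most
$\int_{-1/4}^{1/4}\cos2\pi x\,dx=1/\pi$. As $\one_S$ is real, we obtain
\begin{equation}\label{eq:decay}
|\widehat{\one_S}(n)|\le\frac1{\pi|n|}\qquad\text{for all }n\ne0.
\end{equation}

Let $h>0$ be smaller than the distance between any two endpoints of $S$.
Then $|\one_S(t+h)-\one_S(t)|$ is the indicator of $2L(S)$ disjoint
intervals of length $h$. We apply Parseval's identity to this difference
and then to $\one_{[0,h)}$, whose $n$th coefficient, for $n\ne0$, has
modulus $|e(nh)-1|/(2\pi|n|)$:
\[
2L(S)\,h=\sum_{n\ne0}|e(nh)-1|^2\,|\widehat{\one_S}(n)|^2
\stackrel{\eqref{eq:decay}}{\le}
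4\sum_{n\ne0}|\widehat{\one_{[0,h)}}(n)|^2=4(h-h^2).
\]
Hence $L(S)<2$, a contradiction. \qed

\begin{remark*}
Written in terms of the endpoints of $S$, \eqref{eq:decay} is the bound
$s_N\le4$ which Nazarov derives from interlacing in \cite[\S6]{KN15}.
Averaging it with equal weights gives only $L(S)\le2$. Here the missing
zero frequency contributes the term $-h^2$, which is why two intervals
need no separate argument. Detecting jumps through the $L^2$ norm of a
difference is a classical device, going back to Wiener \cite{W24}.
\end{remark*}

\end{document}
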